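# Inclusions and equalities between value sets of binary quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry and Koymans determined when two integral binary quadratic forms of non-square discriminant have the same value set. We determine when one value set is *contained* in the other. We do this over $\mathbb Z$, with arbitrary complex coefficients, and over the $S$-integers of every global field. We then classify equal value sets over every global field. Over $\mathbb Z$ we also find the optimal exponent for the number of exceptions to an inclusion that fails.

## 1. Introduction

### 1.1. Known results

Delone [De] and Watson [Wa] proved that a positive definite real binary quadratic form is determined up to $\mathrm{GL}_2(\mathbb Z)$-equivalence by its values on $\mathbb Z^2$. The only exceptions are the multiples of the pair $x^2+xy+y^2$, $x^2+3y^2$. Li treated indefinite forms, first with integer and then with real coefficients [Li1, Li2].

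Fouvry and Koymans [FK], refining work of Schering, treated all non-square discriminants uniformly. They showed that the integral forms with a given value set make up one or two classes. For primitive forms, two classes occur exactly when they are the classes of $f(x,y)$ and $f(2x,y)$, where $d=\operatorname{disc}f\equiv5\pmod 8$ and $h(d)=h(4d)$. Ordinary and narrow class numbers give the same condition [FK, §6].

Over $\mathbb F_q[t]$, with $q>3$ odd, Bureau and Morales [BM] proved that a definite binary form is determined by its values, even by those of bounded degree. There are also variants over $\mathbb Z$ for prime values [Vo] and for values in an arithmetic progression [KO].

All these results concern equality, over $\mathbb Z$ or $\mathbb F_q[t]$. To my knowledge the results below are new, apart from the equality case over $\mathbb Z$ and the case covered by [BM].

### 1.2. Inclusion over $\mathbb Z$

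A form $g$ *represents* $f$ if $f=g\circ\gamma$ for an integer $2\times2$ matrix $\gamma$.

**Theorem A.** *Let $f,g\in\mathbb C[x,y]$ be non-zero quadratic forms.*

*(a) Suppose $g$ is not a scalar multiple of an integral form of non-zero square discriminant. Then $f(\mathbb Z^2)\subseteq g(\mathbb Z^2)$ if and only if $g$ represents each of*
$$f(2x,y),\qquad f(x,2y),\qquad f(x+y,x-y).$$
*If the inclusion holds and $f$ is not a scalar multiple of an integral form of discriminant $\equiv5\pmod8$, then $g$ represents $f$.*

*(b) In the remaining case, scale both forms and change variables so that $g=x(ax+ny)$, with $n\ge1$ and $aa'\equiv1\pmod n$ for some $a'$. The inclusion forces $f$ to be integral, so let $f$ be integral with content $m$.*

- *If $\operatorname{disc}f$ is a square, the inclusion holds if and only if $g$ represents $f$.*
- *Otherwise, it holds if and only if every value of $f$ is congruent to $ar^2$ or $a'r^2$ modulo $nr$ for some $r\geq1$ with $nr\mid\operatorname{lcm}(m,n^2)$.*

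The last condition is a finite check modulo $\operatorname{lcm}(m,n^2)$.

Inclusions that do not come from a single substitution occur for every $d\equiv5\pmod 8$, with no class number condition. Put $\alpha=(1+\sqrt d)/2$ and $k=\alpha\bar\alpha$. The elements $\alpha^2,\alpha\bar\alpha,\bar\alpha^2$ reduce to the three units of $\mathbb Z[\alpha]/2=\mathbb F_4$. So for each $z\in\mathbb Z[\alpha]$, one of $z\alpha^2,z\alpha\bar\alpha,z\bar\alpha^2$ lies in $\mathbb Z[\sqrt d]$. Hence every value of $k^2(x^2+xy+ky^2)$ is a value of $x^2-dy^2$. The second form does not represent the first, whose discriminant is odd. An example is the pair $9(x^2+xy+3y^2)$, $x^2+11y^2$.

### 1.3. Global fields

Let $F$ be a global field of any characteristic. Let $S$ be a finite non-empty set of places containing the archimedean ones, and let $R$ be the ring of $S$-integers. "Prime" means a non-zero prime ideal of $R$.

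A *lattice* is a finitely generated $R$-module $L$ spanning a two-dimensional $F$-space $FL$ with a quadratic form $Q$ of non-zero discriminant. Free lattices correspond to forms. We call $L$ isotropic or anisotropic according as $FL$ is. Its value set is $Q(L)$, and $\mathfrak n(L)$ is the fractional ideal generated by $Q(L)$. We say that $M$ *represents* $L$ if $\sigma L\subseteq M$ for an isometry $\sigma:FL\to FM$.

If $c\neq0$ is a value of $Q$, we can identify $(FL,Q)$ with $(K,cN)$, where $K$ is a quadratic étale $F$-algebra with norm $N$. It is a field exactly when $L$ is anisotropic. Let $O$ be the integral closure of $R$ in $K$. The *conductor* $\mathfrak f(L)$ is the ideal of $R$ defined by
$$\{z\in K:zL\subseteq L\}=R+\mathfrak f(L)O.$$
Define
$$D(L)=\{\mathfrak p:\ R/\mathfrak p\text{ has characteristic }2,\ \mathfrak p\text{ is inert in }K,\ \mathfrak p\nmid\mathfrak f(L)\},$$
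$$T(L,M)=\{\mathfrak p\in D(L):\ \mathfrak p\mid\mathfrak f(M),\ \operatorname{ord}_{\mathfrak p}\mathfrak n(L)-\operatorname{ord}_{\mathfrak p}\mathfrak n(M)=2\operatorname{ord}_{\mathfrak p}\mathfrak f(M)-2\}.$$
For $R=\mathbb Z$, the set $D(L)$ is $\{2\}$ if the associated primitive form has discriminant $\equiv5\pmod8$, and is empty otherwise.

For a finite set $T$ of primes, put $\mathfrak t_T=\prod_{\mathfrak p\in T}\mathfrak p$. Let $X_T(L)$ be the finite set of sublattices $L'$ with $L/L'\cong R/\mathfrak t_T$. These correspond to choices of a line in $L/\mathfrak pL$ for each $\mathfrak p\in T$, so their union is $L$.

If $\ell\subset FM$ is an isotropic line and $w\in M$, then $Q$ is affine on $w+(M\cap\ell)$. Its image is a coset of a fractional ideal (possibly zero), which we call a *progression of $M$*.

**Theorem B (inclusion).** *Let $L,M$ be lattices.*

*(a) Suppose $M$ is anisotropic and put $T=T(L,M)$. Then $Q(L)\subseteq Q(M)$ if and only if $M$ represents every member of $X_T(L)$. When this holds, $M$ represents $L$ if and only if $T=\emptyset$.*

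*(b) Suppose $M$ is isotropic. Put $\mathfrak f=\mathfrak f(M)$ and $\mathfrak m=\mathfrak n(L)\cap\mathfrak f^2\mathfrak n(M)$. Then $Q(L)\subseteq Q(M)$ if and only if, for each $v\in L$, either $M$ represents $Rv+\mathfrak fL$, or $Q(v)+\mathfrak m$ is contained in a progression of $M$.*

*(c) Suppose $FL$ has an isotropic line $\ell$ with $L/(L\cap\ell)$ free. Then $Q(L)\subseteq Q(M)$ if and only if $M$ represents $L$.*

The condition in (b) depends only on $v$ modulo $\mathfrak f\mathfrak m\mathfrak n(L)^{-1}L$, so there are finitely many cases. Freeness in (c) cannot be dropped: take $Q=xy$, $M=R\times R$ and $L=\mathfrak a\times\mathfrak a^{-1}$ with $\mathfrak a$ non-principal.

Now let $J$ be an anisotropic lattice, and write $h(\mathfrak a)=|\operatorname{Pic}(R+\mathfrak aO)|$. Call a finite set $T\subseteq D(J)$ *admissible* if
$$h(\mathfrak f(J)\mathfrak t_T)=h(\mathfrak f(J)).$$
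In that case all members of $X_T(J)$ are isometric (Lemma 7). Denote any one of them by $J_T$.

**Theorem C (equality).**

*(a) An isotropic lattice is determined up to isometry by its value set.*

*(b) For every anisotropic lattice $L$ there is a lattice $J$, unique up to isometry, with the following property. The lattices with value set $Q(L)$ are, up to isometry, exactly the $J_T$ with $T\subseteq D(J)$ admissible. These are pairwise non-isometric.*

For $R=\mathbb Z$, part (b) is the theorem of Fouvry and Koymans.

**Corollary D.**

1. *If $F$ has odd characteristic, every lattice is determined by its value set.*
2. *If $F$ is a number field and $s$ primes of $R$ divide $2$, at most $2^s$ classes share a value set. For every $s\geq1$ this bound is attained by forms over the full ring of integers of some number field.*
3. *Let $R$ be the ring of integers of a totally real field, and let $L$ be totally definite. With $J$ as in Theorem C, let $n_J$ be the odd part of the order of its isometry group. Then exactly $1+\#\{\mathfrak p\mid2:|R/\mathfrak p|=n_J-1\}$ classes have value set $Q(L)$.*
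4. *Over $\mathbb F_2[t]$, infinitely many inequivalent forms have the same value set as $x^2+txy+y^2$.*

For example, over the integers of $\mathbb Q(\sqrt{17})$, exactly three classes have the value set of $x^2+xy+y^2$. They are given by $x^2+\delta xy+\delta^2y^2$ with $\delta\in\{1,(3\pm\sqrt{17})/2\}$.

### 1.4. Exceptional sets

**Theorem E.** *Let $f,g\in\mathbb Z[x,y]$ be quadratic forms of non-zero discriminant, and put $E=f(\mathbb Z^2)\setminus g(\mathbb Z^2)$. If $E\neq\emptyset$, there is $\delta=\delta(f,g)>0$ such that, for large $X$,*
$$|E\cap[-X,X]|\gg X/(\log X)^{1-\delta}.$$
*For every $\varepsilon>0$ there are positive definite integral forms whose value sets differ, but only in $O(X/(\log X)^{1-\varepsilon})$ integers up to $X$.*

So for integral forms of non-zero discriminant, Theorem A and the theorem of [FK] remain true if $O(X/\log X)$ exceptions up to $X$ are allowed. The exponent $1$ of the logarithm cannot be lowered.

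**Sources of ideas.** Testing value sets on primes is the method of [FK] and [Vo]. Here we also prescribe the test vector at the bad primes, so that one coincidence of values produces an isometry. Lattice coverings appear in the work of Fouvry and Koymans on higher degree forms [FK2]; see also [CK]. For odd residue characteristic, an argument like Lemma 3 occurs in [BM, §3]. Cancelling a prime, as in §7, is a standard use of composition; compare [EF, Lemma 2.2].

## 2. Local lemmas

A linear map of quadratic étale algebras that preserves $1$ and the norm also preserves the trace, and is an algebra isomorphism. Hence $K$ and $\mathfrak f(L)$ are isometry invariants. Moreover, the isometries of $(K,cN)$ are the maps $z\mapsto\eta z$ and $z\mapsto\eta\bar z$ with $N\eta=1$.

Fix a prime $\mathfrak p$ with uniformizer $\pi$, valuation $\operatorname{ord}$, and $q=|R/\mathfrak p|$. A subscript $\mathfrak p$ denotes completion. By density and compactness,
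$$Q(L)\subseteq Q(M)\ \Longrightarrow\ Q(L_{\mathfrak p})\subseteq Q(M_{\mathfrak p}).$$

Write $O_{\mathfrak p}=R_{\mathfrak p}\oplus R_{\mathfrak p}\omega$ and $O_k=R_{\mathfrak p}+\pi^kO_{\mathfrak p}$ for $k\ge0$. Call $u\in L_{\mathfrak p}$ a *generator* if $\operatorname{ord}Q(u)=\operatorname{ord}\mathfrak n(L)$. The generators form a non-empty open set.

**Lemma 1.** *If $u$ is a generator, then $L_{\mathfrak p}=O_ku$ with $k=\operatorname{ord}\mathfrak f(L)$.*

*Proof.* The module $u^{-1}L_{\mathfrak p}$ contains $1$ and has integral norms. It has integral traces because $\operatorname{Tr}z=N(1+z)-1-Nz$. So it is a rank two module between $R_{\mathfrak p}$ and $O_{\mathfrak p}$, and therefore equals some $O_k$. The multiplier ring of $O_ku$ is $O_k$. ∎

**Lemma 2.** *Let $z\in O_l$. If $\operatorname{ord}Nz<2l$, then $\operatorname{ord}Nz$ is even. For $0\le j\le l$,*
$$\operatorname{ord}Nz\ge2j\iff z\in\pi^jO_{l-j},\qquad \operatorname{ord}Nz=2j\iff z\in\pi^jO_{l-j}^\times.$$

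*Proof.* Write $z=a+\pi^lb\omega$, so that $Nz=a^2+\pi^lab\operatorname{Tr}\omega+\pi^{2l}b^2N\omega$. If $\operatorname{ord}a<l$, then $\operatorname{ord}Nz=2\operatorname{ord}a$. Otherwise $\operatorname{ord}Nz\ge2l$. This proves the first two claims. For the third, note that $O_{l-j}$ is stable under conjugation, so its elements of unit norm are units. ∎

**Lemma 3.** *If $k<l$ and $N(O_k)\subseteq N(O_l)$, then $\mathfrak p$ is inert, $q$ is even, and $(k,l)=(0,1)$.*

*Proof.* Put $r=l-k$. Since $\pi^kO_0\subseteq O_k$, Lemma 2 gives $N(O_0)\subseteq N(O_r)$. The set $N(O_r)$ has no element of order $1$, so $\mathfrak p$ is neither split nor ramified.

Hence $N(O_0)$ contains all units. Every element of $N(O_r)$ is a square modulo $\pi^r$, so squaring is surjective on $(R/\mathfrak p^r)^\times$. The order $q^{r-1}(q-1)$ of this group must then be odd. Thus $q$ is even and $r=1$.

It remains to exclude $k\ge1$, $l=k+1$. In that case $\pi^{k-1}O_1\subseteq O_k$, and Lemma 2 gives $N(O_1)\subseteq N(O_2)$. Together with $N(O_0)\subseteq N(O_1)$, this makes every unit a square modulo $\pi^2$. That is impossible, since $q(q-1)$ is even. ∎

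**Lemma 4.** *Let $L,M$ lie in the same space, with $Q(L_{\mathfrak p})\subseteq Q(M_{\mathfrak p})$. Suppose a generator $u$ of $L_{\mathfrak p}$ lies in $M_{\mathfrak p}$.*

- *If $\mathfrak p\notin T(L,M)$, then $L_{\mathfrak p}\subseteq M_{\mathfrak p}$.*
- *If $\mathfrak p\in T(L,M)$, then $L_{\mathfrak p}\cap M_{\mathfrak p}=R_{\mathfrak p}u+\pi L_{\mathfrak p}\ne L_{\mathfrak p}$.*

*Proof.* Write $L_{\mathfrak p}=O_ku$, $M_{\mathfrak p}=O_lu'$ and $z=u/u'\in O_l$. Then $\operatorname{ord}Nz=\operatorname{ord}\mathfrak n(L)-\operatorname{ord}\mathfrak n(M)$.

If $\operatorname{ord}Nz\ge2l$, then $\mathfrak p\notin T(L,M)$ and $L_{\mathfrak p}\subseteq\pi^lO_0u'\subseteq M_{\mathfrak p}$.

Otherwise $z\in\pi^jO_{l-j}^\times$ for some $j<l$, and Lemma 2 gives
$$\{w\in M_{\mathfrak p}:\operatorname{ord}Q(w)\ge\operatorname{ord}Q(u)\}=\pi^jO_{l-j}u'=O_{l-j}u.$$
It follows that $N(O_k)\subseteq N(O_{l-j})$ and $L_{\mathfrak p}\cap M_{\mathfrak p}=(O_k\cap O_{l-j})u$.

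If $k\ge l-j$, then $L_{\mathfrak p}\subseteq M_{\mathfrak p}$ and $\mathfrak p\notin D(L)$. If $k<l-j$, Lemma 3 shows that $\mathfrak p\in D(L)$ and $j=l-1$. Then $\mathfrak p\in T(L,M)$ and the intersection is $O_1u$. ∎

## 3. Proof of Theorem B

**Lemma 5.** *If $M$ is anisotropic and $Q(L)\subseteq Q(M)$, then $FL\cong FM$.*

*Proof.* Using a common value $c\ne0$, write the spaces as $(K,cN)$ and $(K',cN)$, where $K'$ is a field. If $K\not\cong K'$, Chebotarev's theorem gives a prime $\mathfrak p$ split in $K$ and inert in $K'$. The non-zero values of $L_{\mathfrak p}$ then have orders of both parities, while those of $M_{\mathfrak p}$ do not. This is a contradiction. ∎

**Lemma 6.** *Let $E$ be $F$ or a separable quadratic extension of $F$, and let $R_E$ be the integral closure of $R$ in $E$. Let $P$ be a finite set of primes of $R$, and let $U_{\mathfrak p}\subseteq E\otimes F_{\mathfrak p}$ be non-empty and open for $\mathfrak p\in P$.*

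*Then some $x\in E$ lies in every $U_{\mathfrak p}$ and generates, away from $P$, a prime ideal of $R_E$. This prime can be chosen outside any given finite set and, if $E\neq F$, split over $F$.*

*Proof.* By weak approximation, choose $x_0\in E^\times$ in every $U_{\mathfrak p}$. Choose a modulus supported on the primes above $P$ such that $\alpha x_0$ lies in every $U_{\mathfrak p}$ whenever $\alpha$ is multiplicatively congruent to $1$. Let $\mathfrak b$ be the part of $x_0R_E$ away from $P$.

By class field theory and Chebotarev's theorem, the ray class of $\mathfrak b$ contains a set of primes of positive Dirichlet density. The excluded primes have density zero. Choose a remaining prime $\alpha\mathfrak b$, with $\alpha$ congruent to $1$, and take $x=\alpha x_0$. ∎

We identify isotropic spaces with $K=F\times F$ and $Q(x,y)=xy$. Given $L$ and $M$, fix a finite set $P$ of primes such that, outside $P$, each lattice is locally the maximal order of its algebra and the scalars $c$ are units. In particular $T(L,M)\subseteq P$.

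We shall repeatedly use the following observation.

> $(*)$ Let $L,M$ lie in $(K,cN)$. Suppose $v,w\in K^\times$ satisfy $Q(v)=Q(w)$, and that away from $P$ the ideal $wO$ equals $vO$ or $\bar vO$. Then there is an isometry $\sigma$ with $\sigma v=w$ and $\sigma L_{\mathfrak p}=M_{\mathfrak p}$ for all $\mathfrak p\notin P$.

Indeed, take $\sigma z=(w/v)z$ or $\sigma z=(w/\bar v)\bar z$, respectively.

In each part of Theorem B, the stated condition clearly implies $Q(L)\subseteq Q(M)$. Assume from now on that this inclusion holds.

### Part (a)

By Lemma 5 we may place $L$ and $M$ in the same space $(K,cN)$, with $K$ a field. Let $L'\in X_T(L)$.

For $\mathfrak p\in T$, every vector of $L_{\mathfrak p}\setminus\pi L_{\mathfrak p}$ is a generator, because $\mathfrak p$ is inert and prime to $\mathfrak f(L)$. So $L'_{\mathfrak p}$ contains generators of $L_{\mathfrak p}$ for every $\mathfrak p$.

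By Lemma 6, choose $v\in K$ such that:

- for each $\mathfrak p\in P$, it is a generator of $L_{\mathfrak p}$ lying in $L'_{\mathfrak p}$;
- away from $P$, the ideal $vO$ is a split prime $\mathfrak Q$.

Then $v\in L$, so $Q(v)=Q(w)$ for some $w\in M$. Away from $P$, the ideal $wO$ is integral and $w\bar wO=\mathfrak Q\bar{\mathfrak Q}$. Hence $wO$ is $\mathfrak Q$ or $\bar{\mathfrak Q}$ there. Let $\sigma$ be given by $(*)$.

For $\mathfrak p\in P$, the generator $w$ of $\sigma L_{\mathfrak p}$ lies in $M_{\mathfrak p}$. If $\mathfrak p\notin T$, Lemma 4 gives $\sigma L_{\mathfrak p}\subseteq M_{\mathfrak p}$. If $\mathfrak p\in T$, it gives
$$\sigma L'_{\mathfrak p}=R_{\mathfrak p}w+\pi\sigma L_{\mathfrak p}\subseteq M_{\mathfrak p}.$$
Thus $\sigma L'\subseteq M$.

If $T=\emptyset$, then $L'=L$. If $T\ne\emptyset$, the second case of Lemma 4 shows that no isometric image of $L$ lies in $M$.

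### Part (c)

By Lemma 5, $M$ is isotropic. Place both lattices in $F\times F$. By hypothesis we can arrange that the first projection of $L$ is $R$.

By Lemma 1, generators of $L_{\mathfrak p}$ have a unit first coordinate. So the set of $y$ for which $(1,y)$ is a generator is non-empty and open. Lemma 6 gives $v=(1,y)\in L$ that is a generator at every $\mathfrak p\in P$, with $y$ prime away from $P$.

Take $w\in M$ with $Q(w)=y$. Away from $P$, one coordinate of $w$ is a unit and the other generates $yR$. So $(*)$ applies. Since $D(L)=\emptyset$, Lemma 4 gives $\sigma L\subseteq M$.

### Part (b)

Fix $v\in L$. For $\mathfrak p\in P$, write $L_{\mathfrak p}=O_ku$ and $M_{\mathfrak p}=O_eu'$, each in its own algebra. Put $\nu=\operatorname{ord}\mathfrak n(M)$, so that
$$\operatorname{ord}\mathfrak m=\max(\operatorname{ord}\mathfrak n(L),\ \nu+2e).$$
By Lemma 2 applied to $M$, one of the following holds:

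- **(I)** $\operatorname{ord}\mathfrak n(L)\ge\nu+2e$;
- **(II)** $\operatorname{ord}\mathfrak n(L)=\nu+2i$ with $0\le i<e$.

Call $\mathfrak p$ *shallow* if $\operatorname{ord}Q(v)<\nu+2e$, and *deep* otherwise. At a shallow prime put $v_{\mathfrak p}=v$. At a deep prime put $v_{\mathfrak p}=u$ in case (I) and $v_{\mathfrak p}=\pi^{e-i}u$ in case (II). Thus $\operatorname{ord}Q(v_{\mathfrak p})=\operatorname{ord}\mathfrak m$ at deep primes.

Use Lemma 6 to choose $v'\in L$ close to $v_{\mathfrak p}$ for all $\mathfrak p\in P$. Away from $P$, we require $v'$ to generate a split prime if $L$ is anisotropic. If $L$ is isotropic, we require its two coordinates to generate distinct primes. We take the approximation so close that, for each $\mathfrak p\in P$,
$$v'\equiv v_{\mathfrak p}\bmod\pi^eL_{\mathfrak p},\qquad \operatorname{ord}Q(v')=\operatorname{ord}Q(v_{\mathfrak p}),\qquad Q(v')\equiv Q(v_{\mathfrak p})\bmod\mathfrak m_{\mathfrak p}.$$
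At deep primes both $Q(v)$ and $Q(v')$ lie in $\mathfrak m_{\mathfrak p}$, and $\mathfrak m$ is trivial outside $P$. Hence $Q(v')\equiv Q(v)\pmod{\mathfrak m}$.

Take $w=(x,y)\in M$ with $xy=Q(v')$.

**Case 1: one coordinate, say $x$, is a unit away from $P$.** Put $\mathfrak b=\{b:(0,b)\in M\}$. Then $Q(w)+x\mathfrak b$ is a progression of $M$, and it suffices to show $\mathfrak m\subseteq x\mathfrak b$.

This is clear outside $P$. At $\mathfrak p\in P$ write $w=(z_1,z_2)u'$. Then
$$\operatorname{ord}(x\mathfrak b)=\nu+e+\operatorname{ord}z_1.$$
If $\mathfrak p$ is shallow, Lemma 2 gives $\operatorname{ord}z_1<e$, so this is less than $\operatorname{ord}\mathfrak m$. If $\mathfrak p$ is deep, Lemma 2 gives $\operatorname{ord}z_2\ge e$, so this is at most $\operatorname{ord}Q(w)=\operatorname{ord}\mathfrak m$.

**Case 2: neither coordinate is a unit away from $P$.** Then $L$ is isotropic and $(*)$ applies to $v'$ and $w$. Transport $L$ and its vectors by $\sigma$, so that $v'=w$ and $L_{\mathfrak p}=M_{\mathfrak p}$ outside $P$. We check that $Rv+\mathfrak fL\subseteq M$ at each $\mathfrak p\in P$.

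In case (I), $\mathfrak p$ is deep and $w$ is a generator of $L_{\mathfrak p}$. Lemma 4 gives $L_{\mathfrak p}\subseteq M_{\mathfrak p}$.

In case (II), the vector $\pi^k(1,\pi)u\in L_{\mathfrak p}$ has a value of order $\nu+2i+2k+1$. Lemma 2 applied to $M$ forces $k\ge e-i$. We have $\operatorname{ord}Q(w)=\nu+2j$ with $i\le j\le e$. Lemma 2 applied to both lattices gives
$$O_0w=\pi^{j-i}O_0u=\pi^jO_0u'.$$
Hence $O_0u=\pi^iO_0u'$, and so $\pi^eL_{\mathfrak p}\subseteq\pi^eO_0u'\subseteq M_{\mathfrak p}$.

If $\mathfrak p$ is shallow, then $v\in w+\pi^eL_{\mathfrak p}\subseteq M_{\mathfrak p}$. If $\mathfrak p$ is deep, Lemma 2 gives $v\in\pi^{e-i}O_0u=\pi^eO_0u'\subseteq M_{\mathfrak p}$.

This proves Theorem B. ∎

## 4. Proof of Theorem C

### Part (a)

Let $L$ be isotropic and $Q(L)=Q(M)$. Then $\mathfrak n(L)=\mathfrak n(M)$, and $M$ is isotropic by Lemma 5.

Choose $v\in L$ that is a generator at every $\mathfrak p\in P$ and whose coordinates generate distinct primes away from $P$. Take $w\in M$ with $Q(w)=Q(v)$. It is a generator of $M_{\mathfrak p}$ for all $\mathfrak p\in P$.

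If neither coordinate of $w$ is a unit away from $P$, then $(*)$ and Lemma 4 show that $M$ represents $L$. If a coordinate $x$ is a unit away from $P$, then the corresponding projection of $M$ is $xR$, by Lemma 1. In that case $L$ represents $M$ by Theorem B(c).

By symmetry we may therefore assume $L\subseteq M$. A generator of $L_{\mathfrak p}$ is then a generator of $M_{\mathfrak p}$ lying in $L_{\mathfrak p}$. Lemma 4 gives $M_{\mathfrak p}\subseteq L_{\mathfrak p}$ for all $\mathfrak p$, so $L=M$.

### Part (b)

Let $J$ be anisotropic, with multiplier ring $O_J=R+\mathfrak f(J)O$. Let $U_J$ be the group of units of $O_J$ of norm $1$. For finite $T\subseteq D(J)$ put
$$G_T=\prod_{\mathfrak p\in T}(O/\mathfrak pO)^\times/(R/\mathfrak p)^\times.$$
The factor at $\mathfrak p$ is cyclic of odd order $|R/\mathfrak p|+1$.

**Lemma 7.** *The following are equivalent:*

1. *$T$ is admissible;*
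2. *$O_J^\times\to G_T$ is onto;*
3. *$U_J\to G_T$ is onto;*
4. *the isometry group of $J$ is transitive on $X_T(J)$.*

*If they hold, then $Q(J_T)=Q(J)$. In any case, every member of $X_T(J)$ has norm ideal $\mathfrak n(J)$ and conductor $\mathfrak f(J)\mathfrak t_T$.*

*Proof.* The orders $R+\mathfrak f(J)\mathfrak t_TO\subseteq O_J$ share the ideal $\mathfrak t_TO_J$. The standard exact sequence
$$O_J^\times\to G_T\to\operatorname{Pic}(R+\mathfrak f(J)\mathfrak t_TO)\to\operatorname{Pic}(O_J)\to1$$
shows that (1) and (2) are equivalent.

Conjugation acts on $G_T$ by inversion. So for $\eta\in O_J^\times$, the element $\eta/\bar\eta\in U_J$ has the same image as $\eta^2$. Since $|G_T|$ is odd, (2) and (3) are equivalent.

For $\mathfrak p\in T$, the space $J/\mathfrak pJ$ is one-dimensional over the field $O/\mathfrak pO$. Thus $G_T$ acts simply transitively on $X_T(J)$, and (3) implies (4). Conversely, $U_J$ has index at most $2$ in the isometry group. Under (4) it has either one orbit or two orbits of equal size. As $|X_T(J)|$ is odd, (3) follows.

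Since the members of $X_T(J)$ cover $J$, condition (4) gives $Q(J_T)=Q(J)$. Finally, at $\mathfrak p\in T$ each member of $X_T(J)$ has the form $O_1u$ with $u$ a generator of $J_{\mathfrak p}$. This gives its norm ideal and conductor. ∎

Suppose now that $Q(L)=Q(M)$ with $L$ anisotropic. By Lemma 5 the spaces are isometric. Put $A=T(L,M)$ and $B=T(M,L)$. The norm ideals agree, so the conductor exponents of $(L,M)$ are $(0,1)$ on $A$ and $(1,0)$ on $B$.

By Theorem B(a), after an isometry some member of $X_A(L)$ lies in $M$. Then $L_{\mathfrak p}$ and $M_{\mathfrak p}$ have a common generator for every $\mathfrak p$. Lemma 4, used in both directions, gives $L_{\mathfrak p}=M_{\mathfrak p}$ for $\mathfrak p\notin A\cup B$.

Put $J=L+M$. By Lemma 1,
$$A\subseteq D(J),\qquad M\in X_A(J),\qquad L\in X_B(J),\qquad \mathfrak f(L)=\mathfrak f(J)\mathfrak t_B.$$

We claim that $A$ is admissible for $J$. Let $M'\in X_A(J)$. Then $L\cap M'\in X_A(L)$, so Theorem B(a) gives an isometry $\tau$ with $\tau(L\cap M')\subseteq M$.

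All these lattices have the same norm ideal. So if $u$ is a generator of $(L\cap M')_{\mathfrak p}$, then $\tau u$ is a generator of each of $\tau J_{\mathfrak p}$, $J_{\mathfrak p}$, $\tau M'_{\mathfrak p}$ and $M_{\mathfrak p}$. By Lemma 1, a local lattice is determined by a generator and its conductor. Hence $\tau J=J$ and $\tau M'=M$. Lemma 7 proves the claim and shows that $Q(J)=Q(M)$.

Among all lattices with the given value set, choose $L$ so that the ideal $\mathfrak f(L)$ is maximal under inclusion. For any $M$ with this value set, the construction above must give $B=\emptyset$. Thus $J=L$ and $M\cong J_A$ with $A$ admissible.

Conversely, every $J_T$ with $T$ admissible has this value set. The $J_T$ have distinct conductors, so they are pairwise non-isometric. Finally, $J=J_\emptyset$ is the only one whose conductor divides all the others, which gives uniqueness. ∎

## 5. Proof of Corollary D

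Statement (1) and the bound in (2) follow from Theorem C by counting subsets of $D(J)$.

**Statement (3).** The group $U_J$ is finite, hence cyclic. Let $\zeta$ generate its odd part, which has order $n_J$.

Let $\mathfrak p\in D(J)$ and $q=|R/\mathfrak p|$. The reduction of $\zeta$ has order $n_J$ and norm $1$. The norm one subgroup of $\mathbb F_{q^2}^\times$ maps isomorphically onto $G_{\{\mathfrak p\}}$, since $\gcd(q-1,q+1)=1$. Thus $n_J\mid q+1$, and for non-empty $T$ the image of $U_J$ in $G_T$ has order $n_J$. So a non-empty $T$ is admissible exactly when $T=\{\mathfrak p\}$ with $q+1=n_J$.

Conversely, suppose $\mathfrak p\mid2$ and $|R/\mathfrak p|+1=n_J$. Modulo a prime above $\mathfrak p$, the element $\zeta\in O_J$ has order $n_J$, so it does not lie in $R/\mathfrak p$. Therefore $\mathfrak p$ is inert and prime to $\mathfrak f(J)$, that is, $\mathfrak p\in D(J)$. This proves (3).

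**A construction for (2) and (4).** Let $\zeta_n\in\overline{\mathbb F}_2$ have order $2^n+1$. It has degree $2n$ over $\mathbb F_2$, so the minimal polynomial $\psi_n\in\mathbb F_2[t]$ of $\zeta_n+\zeta_n^{-1}$ has degree $n$.

Suppose $\theta\in R$, and $\mathfrak p$ is a prime with $R/\mathfrak p=\mathbb F_{2^n}$ modulo which $\theta$ is a root of $\psi_n$. Put $J=R[\eta]$, where $\eta^2-\theta\eta+1=0$. Its norm form is $x^2+\theta xy+y^2$, and $\eta\in U_J$. The reduction of $\eta$ has order $2^n+1$. As above, $\mathfrak p\in D(J)$ and $\eta$ generates $G_{\{\mathfrak p\}}$.

For (4), take $\theta=t$ and $\mathfrak p=(\psi_n)$. By Lemma 7, the forms
$$x^2+t\psi_nxy+\psi_n^2y^2\qquad(n\ge1)$$
all have the value set of $x^2+txy+y^2$. Their conductors are distinct.

For (2), let $I=\{1,2,4,\dots,2^{s-1}\}$ and choose monic lifts $\Psi_n\in\mathbb Z[t]$ of $\psi_n$ for $n\in I$, with $\Psi_1=t+1+2a$. Put $\Phi=\prod_{n\in I}\Psi_n-2$. As a polynomial in $a$, it is linear with coprime coefficients in $\mathbb Q[t]$. By Hilbert's irreducibility theorem, $\Phi$ is irreducible for some integer $a$.

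Let $\theta$ be a root and let $R$ be the ring of integers of $\mathbb Q(\theta)$. Since $\Phi$ is squarefree modulo $2$, the primes above $2$ are exactly the $s$ ideals $(2,\Psi_n(\theta))=(\Psi_n(\theta))$, with residue fields $\mathbb F_{2^n}$. The Fermat numbers $2^n+1$, $n\in I$, are pairwise coprime. So $\eta$ generates $G_T$ for every set $T$ of these primes. Hence the $2^s$ forms
$$x^2+\theta\delta xy+\delta^2y^2,\qquad \delta=\prod_{n\in I'}\Psi_n(\theta),\quad I'\subseteq I,$$
have the same value set and distinct conductors. ∎

## 6. Proof of Theorem A

The images of the three substitutions in (a) are the three sublattices of index $2$ in $\mathbb Z^2$. They cover $\mathbb Z^2$, so the condition in (a) is sufficient.

Let $W$ be the $\mathbb Q$-span of the coefficients of $g$. If $f(\mathbb Z^2)\subseteq g(\mathbb Z^2)$, evaluating at $(1,0)$, $(0,1)$ and $(1,1)$ shows that the coefficients of $f$ lie in $W$. It also shows that $f$ is integral if $g$ is.

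### The case $\dim W=1$

We may assume that $f,g$ are integral and $g$ is primitive.

If $\operatorname{disc}f=0$, write $f=t\lambda^2$ with $\lambda$ a primitive integral linear form. The inclusion gives $t=g(w)$ for some $w\in\mathbb Z^2$. Then $f=g(\lambda w)$, so $g$ represents $f$.

If $\operatorname{disc}f\ne0$, then $f$ takes values of odd order at a split prime. So the inclusion excludes $\operatorname{disc}g=0$, in which case all values of $g$ would be $\pm$ squares. Part (a) now follows from Theorem B(a).

In part (b), Theorem B(c) covers $f$ of non-zero square discriminant. For anisotropic $f$, only the second alternative of Theorem B(b) can occur. The conductor of $g$ is $n$, so $\mathfrak m=\operatorname{lcm}(m,n^2)\mathbb Z$. Fixing $x=r$ or $ax+ny=r$ shows that the progressions of $g$ are $ar^2+nr\mathbb Z$ and $a'r^2+nr\mathbb Z$. This gives the stated criterion.

### The case $\dim W\ge2$

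We show that the inclusion forces $g$ to represent $f$. Expand $g=\sum\omega_ig_i$ and $f=\sum\omega_if_i$ in a $\mathbb Q$-basis $(\omega_i)$ of $W$. The rational forms $g_i$ are linearly independent, and we may assume $f_1\ne0$. For every $v\in\mathbb Z^2$, the system
$$g_i(w)=f_i(v)\quad\text{for all }i\tag{1}$$
has a solution $w\in\mathbb Z^2$.

Over any field of characteristic zero, if $f_1(v)\ne0$ then (1) has at most two pairs $\pm w$ of solutions. Indeed, $w$ is a zero of the non-zero quadratic form $f_2(v)g_1-f_1(v)g_2$, so it lies on one of at most two lines. On each line, the equation $g_1(w)=f_1(v)$ determines $w$ up to sign.

In particular, for $v=(x,y)$ there are at most two pairs $\pm w_j$ of solutions in $\mathbb Q(x,y)^2$. The group $\mathbb Q^\times$ permutes them by $w(v)\mapsto w(tv)/t$. The stabilizers are infinite, so each $w_j$ is homogeneous of degree $1$.

The variety defined by (1) and $f_1(v)\ne0$ maps to the $v$-plane with finite fibres. Its components that map birationally are the graphs of the $\pm w_j$. Hence, for $v\in\mathbb Q^2$ outside a thin set, every rational solution of (1) is some $\pm w_j(v)$. Thin sets have density zero in $\mathbb Z^2$ [Se, §3.4]. Therefore the union of the sets
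$$\Lambda_j=\{v\in\mathbb Z^2:w_j(v)\in\mathbb Z^2\}$$
has density $1$.

Suppose $w_j$ is not linear. Then one of its coordinates is $A/B$, with $A,B$ coprime integral forms and $\deg B\ge1$. Write $v=tv_0$ with $v_0$ primitive and $t\geq 1$. If $v\in\Lambda_j$, then $B(v_0)$ divides $t\operatorname{Res}(A,B)$. For any $H$, the points of $\Lambda_j$ with $t\le H$ thus lie on finitely many curves. The points with $t>H$ have upper density $O(1/H)$. So $\Lambda_j$ has density zero.

If $w_j$ is linear, then $\Lambda_j$ is a subgroup of finite index. The union of two proper such subgroups misses a coset of their intersection, so it has density less than $1$. Hence some $w_j$ is linear with $\Lambda_j=\mathbb Z^2$, and $f=g\circ w_j$ is the required representation. ∎

## 7. Proof of Theorem E

### The lower bound

Let $L,M$ be the lattices of $f,g$. There is a Galois number field such that every sufficiently large prime $p$ splitting completely in it has the following properties: $p$ splits in both quadratic algebras, $p\nmid\operatorname{disc}g$, and $p=N\alpha=N\beta$ with $\alpha,\beta$ in the multiplier rings of $L,M$. To obtain it, take the compositum of the narrow ray class fields modulo the conductors. For a split algebra, use instead the condition that $p\equiv1$ modulo the conductor, and the element $(p,1)$. Let $\mathcal P$ be this set of primes and $\delta>0$ its density.

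Let $t\in E$ and $p\in\mathcal P$. Multiplication by $\alpha$ shows that $tp\in Q(L)$.

Suppose $tp=Q(w)$ with $w\in M$. We have $M_p=O_pu$ with $Q(u)$ a unit and $O_p\cong\mathbb Z_p\times\mathbb Z_p$. So one of $w/\beta$, $w/\bar\beta$ lies in $M_p$. At all other primes, $\beta$ and $\bar\beta$ are units of the multiplier ring. That vector therefore lies in $M$ and has value $t$, a contradiction.

Thus $pE\subseteq E$ for all $p\in\mathcal P$. The number of integers up to $X$ composed of primes in $\mathcal P$ is $\asymp X/(\log X)^{1-\delta}$, by Chebotarev's theorem and [Wi]. Since $0\notin E$, the lower bound follows.

### Sharpness

Fix $y\ge\max(3,1/\varepsilon)$. Choose a prime $\ell\equiv3\pmod8$ that is $1$ modulo every odd prime up to $y$. Then $r=(\ell+1)/4>1$ has no prime factor up to $y$. The group
$$C=(\mathbb Z[i]/\ell)^\times/\langle\mathbb F_\ell^\times,i\rangle$$
is cyclic of order $2r$, and conjugation acts on it by inversion. Choose $\gamma\in\mathbb Z[i]$ whose class $[\gamma]$ generates the subgroup $C^2$ of squares. Consider the norm form on
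$$L=\mathbb Z+\ell\mathbb Z[i],\qquad M=\mathbb Z\gamma+\ell\mathbb Z[i].$$

For both lattices, the values divisible by $\ell$ form the set $\ell^2N(\mathbb Z[i])$. An integer prime to $\ell$ is a value of $L$, respectively $M$, exactly when it equals $Nz$ with $[z]=1$, respectively $[z]=[\gamma]$. In particular $1\in Q(L)\setminus Q(M)$.

For each prime $p\equiv1\pmod4$, fix a factorization $p=\varpi_p\bar\varpi_p$ and put $c_p=[\varpi_p]^2$. Let $n=Nz$ be prime to $\ell$. Call $c\in C^2$ *frequent* if $c_p=c$ for at least $2r$ primes $p\mid n$.

If $c$ is frequent, then $z$ is divisible by $r$ of the corresponding $\varpi_p$, or by $r$ of their conjugates. Conjugating some of these factors preserves $Nz$ and multiplies $[z]$ by any desired power of $c$. So if the frequent elements generate $C^2$, then $n$ is a value of both lattices or of neither.

For a subgroup $H\subseteq C^2$, let $\omega_H(n)$ count the primes $p\mid n$ with $p\equiv1\pmod4$ and $c_p\notin H$. We have shown that every $n$ in the symmetric difference of the value sets is a sum of two squares with $\omega_H(n)<2r^2$ for some proper subgroup $H$.

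Fix such an $H$. Let $\varphi(n)=y^{-\omega_H(n)}$ if $n$ is a sum of two squares, and $\varphi(n)=0$ otherwise. This function is multiplicative, with values in $[0,1]$. By the prime ideal theorem for ray classes, the primes with $c_p\in H$ have density $1/(2[C^2:H])\le1/(2y)$, and
$$\sum_{p\le X}\frac{\varphi(p)}p\le\frac1y\log\log X+O_\ell(1).$$
The standard upper bound for multiplicative functions with values in $[0,1]$ [Te, Ch. III.3] gives
$$\sum_{n\le X}\varphi(n)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{\varphi(p)}p\Big)\ll_\ell\frac X{(\log X)^{1-1/y}}.$$
Each integer being counted has $\varphi(n)\ge y^{-2r^2}$. Summing over the finitely many $H$ completes the proof. ∎
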